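\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[An Affine ADE Theorem]{An Affine ADE Theorem: Rationally Smooth Points of Schubert Varieties and Nilpotent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\alc}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

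\begin{document}

\begin{abstract}
By a theorem of Peterson, a Schubert variety of finite type $A$, $D$ or $E$ is smooth wherever it is rationally smooth. This fails for affine Schubert varieties, because nilpotent cones of general linear Lie algebras occur among their singularities. We prove that it fails for no other reason. In every simply laced affine type, each rationally smooth point of a Schubert variety has a Zariski neighborhood which is the product of an affine space and slices in nilpotent cones of type $A$. The factors can be read off from Bruhat order. It follows that the rationally smooth locus is a local complete intersection whose singular locus has pure codimension two. For affine permutations we obtain an analog of the Lakshmibai--Seshadri test for smoothness at a point.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Whether a Schubert variety $X_w$ is rationally smooth at a torus fixed point $x$ can be decided from Kazhdan--Lusztig polynomials \cite{KL79}, or from the Bruhat graph by the Carrell--Peterson criterion \cite{Carrell}. In simply laced finite types this settles the local geometry completely, since rationally smooth points are smooth. This is due to Deodhar in type $A$ \cite{Deodhar} and to Peterson in types $A,D,E$, see \cite{CK}.

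The affine case is different. The cone $\cN_k$ of nilpotent $k\times k$ matrices is rationally smooth \cite{BMac}, is singular for $k\ge2$, and is an open subset of an affine Schubert variety \cite{Lusztig}. Billey and Crites \cite{BC} showed that a Schubert variety of affine type $A$ is rationally smooth \emph{everywhere} if and only if it is indexed by a permutation avoiding $3412$ and $4231$ or by a twisted spiral permutation. Varieties of the first kind are smooth, by Richmond and Slofstra \cite{RS}, and those of the second kind are locally modeled on nilpotent cones. Peterson's theorem, however, concerns every point of every Schubert variety. One would like to know what an arbitrary affine Schubert variety looks like near a rationally smooth point.

We answer this question in all simply laced affine types. For a sequence $\mu=(\mu_1,\dots,\mu_m)$ of nonnegative integers with sum $|\mu|=k$, let $\cM_\mu$ be the affine space of $m\times m$ matrices $M$ over $\C[z]$ such that the entries in row $i$ of $M-\mathrm{diag}(z^{\mu_1},\dots,z^{\mu_m})$ have degree less than $\mu_i$. Put
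\[
Z_\mu=\{M\in\cM_\mu:\det M=z^k\},
\]
with base point $\mathrm{diag}(z^{\mu_1},\dots,z^{\mu_m})$. Up to a smooth factor, this is the singularity of $\cN_k$ at a matrix with Jordan blocks of sizes $\mu_i$.

\begin{thm}\label{thm:main}
Let $x\le w$ be elements of an affine Weyl group of type $\wt A$, $\wt D$ or $\wt E$, and let $X_w$ be the Schubert variety in the complex affine flag variety. The following are equivalent.
\begin{enumerate}
\item $X_w$ is rationally smooth at $x$.
\item Some Zariski neighborhood of $x$ in $X_w$ is isomorphic to $\A^d\times Z_{\mu^1}\times\dots\times Z_{\mu^r}$, with $x$ corresponding to the base point.
\item $(X_w,x)$ is smoothly equivalent to a point of a product $\cN_{k_1}\times\dots\times\cN_{k_r}$.
\end{enumerate}
\end{thm}

Every point of $X_w$ is an Iwahori translate of a fixed point, so the theorem covers all points. The equivalence of (1) and (3) passes to all partial affine flag varieties, because the projections onto them are smooth.

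The factors are found as follows. Let $R$ be the finite root system, and let $\tau_\lambda$ be the translation by an element $\lambda$ of the root lattice. Call $\alpha\in R$ \emph{singular at $x$} if
\[
\tau_\alpha x\le w\quad\text{and}\quad\tau_{-\alpha}x\le w.
\]
Let $\Psi(x)$ be the set of these roots, and put $\nu(\alpha)=\max\{j:\tau_{j\alpha}x\le w\}$.

\begin{thm}\label{thm:recipe}
Suppose $X_w$ is rationally smooth at $x$. Then $\Psi(x)$ is a root system whose components have type $A$. Each component can be written as $\{\eps_i-\eps_j:i\ne j\}$ in such a way that $\nu(\eps_i-\eps_j)$ is a number $\mu_j$ independent of $i$. In Theorem~\ref{thm:main}(2) one can take these sequences $\mu$, one for each component.
\end{thm}

If $w$ lies in the finite Weyl group then $\Psi(x)$ is empty, and we recover Peterson's theorem. In general we obtain the following.

\begin{cor}\label{cor:smooth}
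Suppose $X_w$ is rationally smooth at $x$. Then it is a complete intersection at $x$, and its tangent space there has dimension $\ell(w)+\sum_i(|\mu^i|-\max\mu^i)$. Moreover, the following are equivalent.
\begin{enumerate}
\item $X_w$ is smooth at $x$.
\item No root is singular at $x$.
\item No codimension two component of the singular locus passes through $x$.
\item The local ring of $X_w$ at $x$ is factorial.
\end{enumerate}
\end{cor}

In finite type $A$, smoothness at $x$ is decided by counting reflections at $x$ alone \cite{LS}. Combining Corollary~\ref{cor:smooth} with the recent proof of the Lookup Conjecture by Gaetz and Gao \cite{GG}, we get the corresponding test for the affine symmetric group $\wt S_n$.

\begin{cor}\label{cor:typeA}
Let $x\le w$ in $\wt S_n$. Then $X_w$ is smooth at $x$ if and only if exactly $\ell(w)$ reflections $t$ satisfy $tx\le w$, and no root is singular at $x$.
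\end{cor}

The closest earlier results are these. In type $\wt A_2$, the smooth and rationally smooth loci of all Schubert varieties were determined by Graham--Li \cite{GL} and Boe--Graham \cite{BG}. For spherical Schubert varieties in affine Grassmannians, rationally smooth points correspond to weights of multiplicity one, which were classified by Berenstein--Zelevinsky \cite{BZ}, and the minimal degenerations were described by Malkin--Ostrik--Vybornov \cite{MOV}. Other results on affine Grassmannians are in \cite{BM,HR,KuL}. For arbitrary Kac--Moody groups, Dyer \cite{DyerRank2} computed the equivariant multiplicity of a rationally smooth point from rank two data, and Juteau--Williamson \cite{JW} related it to smoothness modulo $p$. We use Dyer's idea in Lemma~\ref{l:edge}. As far as we know, the local structure of rationally smooth points had not been determined in general, even in affine type $A$.

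Section~\ref{s:background} fixes notation and recalls the twisted spiral varieties. In Section~\ref{s:patterns} we attach to each root subsystem a smaller Schubert variety through $x$, called a pattern. Sections~\ref{s:A2} and~\ref{s:all} show that the pattern attached to $\Psi(x)$ is a product $Y$ of twisted spiral varieties. Section~\ref{s:rigid} proves a rigidity property of nilpotent cones. In Section~\ref{s:factor} we show that near $x$ the variety $X_w$ is a flat deformation of $Y$, and we use rigidity to trivialize this deformation. Section~\ref{s:further} lists some open questions.

\section{Background and Notation}\label{s:background}

Our general references are \cite{BB} for Coxeter groups and \cite{Kumar} for affine flag varieties.

\subsection{Affine Schubert Varieties}
Let $G$ be a simply connected simple complex group with simply laced root system $R$. We normalize $(\alpha,\alpha)=2$ and identify roots with coroots. The affine Weyl group $W$ is generated by the reflections in the walls $H_{\alpha,j}=\{\lambda:(\alpha,\lambda)=j\}$, for $\alpha\in R$ and $j\in\Z$. Such a reflection has \emph{direction} $\pm\alpha$. Let $\alc$ be the base alcove, $I$ the corresponding Iwahori subgroup, and $\Fl=G(\C((z)))/I$.

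Let $T$ be the product of the maximal torus of $G$ and the group of loop rotations. The real affine roots $\alpha+j\delta$ are characters of $T$, and we identify $\Fl^T$ with $W$. The cell $C_w=Iw$ is an affine space of dimension $\ell(w)$. Its closure $X_w$ is normal and Cohen--Macaulay \cite[Chapter 8]{Kumar}.

An \emph{edge} of $X=X_w$ is a pair $\{x,y\}$ of elements $\le w$ such that $y=tx$ for a reflection $t$. We write $x\to y$ if $x<y$. This happens exactly when the wall of $t$ separates $y\alc$ from $\alc$. Edges correspond to the $T$-stable curves in $X$. Each such curve is a projective line, whose tangent weights at $x$ and $y$ are the two real roots of $t$.

The \emph{chart} $U_x(X)=\{p\in X:x\in\ol{Tp}\}$ is an affine open neighborhood of $x$. A one-parameter subgroup of $T$ contracts it to $x$, so its coordinate ring is positively graded. If $N_x(X)$ is the intersection of $X$ with the opposite cell of $x$, then
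\begin{equation}\label{e:slice}
U_x(X)\cong C_x\times N_x(X),
\end{equation}
see \cite{KL80} and \cite[Chapter 7]{Kumar}. In particular $N_x(X)$ is irreducible of dimension $\ell(w)-\ell(x)$.

\subsection{Rational Smoothness and Degrees}
Let $\deg_w(x)$ be the number of edges of $X_w$ at $x$. Exactly $\ell(x)$ of them point downward.

\begin{prop}[{\cite{Carrell,DyerNil}, \cite[Chapter 12]{Kumar}}]\label{p:CP}
Let $x\le w$. Then $\deg_w(x)\ge\ell(w)$, and the Kazhdan--Lusztig polynomial $P_{x,w}$ has nonnegative coefficients. The following are equivalent.
\begin{enumerate}
\item $X_w$ is rationally smooth at $x$.
\item $\deg_w(y)=\ell(w)$ for all $y\in[x,w]$.
\item $P_{y,w}=1$ for all $y\in[x,w]$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Theorem 1.1]{Brion99}}]\label{p:brion}
Let a torus $S$ act on a variety $X$ which is rationally smooth at a fixed point $x$. Then $X^S$ is rationally smooth at $x$. In particular, only one irreducible component of $X^S$ contains $x$.
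\end{prop}

Let $X\subset\Fl$ be an irreducible $T$-stable projective variety with exactly $\dim X$ stable curves through the fixed point $x$. For each of these curves, choose a $T$-eigenfunction on $U_x(X)$ which restricts to a coordinate on the curve, centered at $x$. We call these functions \emph{curve coordinates}. Their common zero set is $T$-stable and contains no $T$-stable curve, so it is $\{x\}$. Hence they define a finite map $U_x(X)\to\A^{\dim X}$. Let $c_x(X)$ be its degree.

By \cite[\S4]{Brion97}, the equivariant multiplicity of $X$ at $x$ is
\begin{equation}\label{e:eqmult}
\mathrm{e}_x(X)=c_x(X)\Big/\prod\beta,
\end{equation}
where $\beta$ runs over the tangent weights of the curves. Thus $c_x(X)$ is independent of the choices, equals $1$ at a smooth point, and is multiplicative in products. Applying the localization formula to Chern classes of line bundles on $\Fl$ shows that
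\begin{equation}\label{e:loc}
\sum_{u\in X^T}\mathrm{e}_u(X)\,u(f)\ \text{ is a polynomial for every polynomial $f$ on }\mathrm{Lie}\,T.
\end{equation}

\subsection{Nilpotent Cones}
The coefficients of the characteristic polynomial cut out $\cN_k\subset\gl_k$ as a reduced irreducible complete intersection \cite{Kostant}. For $k\ge2$ its singular locus is the set of nonregular nilpotent matrices. This set is the closure of the orbit of Jordan type $(k-1,1)$, and it has codimension two. The next lemma is a version of constructions in \cite{Lusztig,MV}.

\begin{lemma}\label{l:Z}
Let $\mu=(\mu_1,\dots,\mu_m)$ and $k=|\mu|$.
\begin{enumerate}[(a)]
\item $\GL_k\times Z_\mu$ is isomorphic to an open subscheme of $\cN_k\times\C^{mk}$. Hence $Z_\mu$ is a reduced, irreducible, rationally smooth complete intersection of dimension $(m-1)k$.
\item The tangent space at the base point has dimension $\dim Z_\mu+k-\max\mu$.
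\item $Z_{(\mu,0)}\cong\A^k\times Z_\mu$, the variety $Z_{(k)}$ is a point, and $Z_{(k-1,1)}\cong\A^{k-2}\times\{\xi\eta=t^k\}$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be the standard basis of $\C[z]^m$. For $M\in\cM_\mu$, the cokernel of $M$ has basis $\{z^ab_i:0\le a<\mu_i\}$, and $z$ acts on it with characteristic polynomial $\det M$. This identifies $\GL_k\times\cM_\mu$ with the open set of all $(E,b_1,\dots,b_m)\in\gl_k\times(\C^k)^m$ for which $\{E^ab_i:0\le a<\mu_i\}$ is a basis. Part (a) follows.

The linear part of $\det M-z^k$ at the base point is $\sum_iz^{k-\mu_i}(M_{ii}-z^{\mu_i})$. It has rank $\max\mu$, which gives (b).

The first two claims of (c) are clear. For the third, write $M=\left(\begin{smallmatrix}P&Q\\ \xi&z-t\end{smallmatrix}\right)$. The equation $(z-t)P=z^k+\xi Q$ can be solved for $P$ exactly when $t^k+\xi Q(t)=0$, and then uniquely. Use $\eta=-Q(t)$ as a coordinate in place of the constant term of $Q$.
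\end{proof}

The \emph{Jordan type} of $M\in Z_\mu$ is that of $z$ on the cokernel of $M$. We say that a point of a variety is an \emph{$A_{k-1}$ point} if the analytic germ there is the product of a smooth germ and the germ of $\{\xi\eta=t^k\}$ at the origin. The germ determines $k$.

\subsection{Twisted Spiral Varieties}\label{s:spirals}
Let $R$ have type $A_{m-1}$. A \emph{frame} is a set of vectors $\eps_1,\dots,\eps_m$ with sum zero such that $R=\{\eps_i-\eps_j:i\ne j\}$. For $m\ge3$ there are two frames, which are negatives of each other.

Choose a frame, two vertices $o,v$ of $\alc$, and an integer $k\ge0$ such that $v-o-k\eps_1$ lies in the root lattice. For $x\in W$ define $\mu(x)\in\Z^m$ by
\begin{equation}\label{e:mu}
x(v)-o=\sum_i\mu_i(x)\,\eps_i,\qquad\sum_i\mu_i(x)=k.
\end{equation}
The elements $x$ with all $\mu_i(x)\ge0$ are the fixed points of a Schubert variety, which we call a \emph{twisted spiral}. It is the preimage in $\Fl$ of Mitchell's variety \cite{Mitchell} of lattices $L\subset\C[[z]]^m$ of colength $k$. Here $\C^m$ is the standard representation or its dual, according to the frame, and $\C[[z]]^m$ is the $I$-stable lattice given by $o$. For $k>0$ these are the varieties indexed by the twisted spiral permutations of \cite{BC}.

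A twisted spiral $X_w$ determines $o$ and $v$, as the vertices fixed by the left and the right descents of $w$. It determines its frame if $k>0$. If $m=2$, every Schubert variety other than a point is a twisted spiral. Since $\tau_{\eps_i-\eps_j}$ raises $\mu_i$ and lowers $\mu_j$ by one, at any fixed point $x$ of a twisted spiral we have
\begin{equation}\label{e:nu}
\nu(\eps_i-\eps_j)=\mu_j(x),\qquad\Psi(x)=\{\eps_i-\eps_j:i\ne j,\ \mu_i(x)>0,\ \mu_j(x)>0\}.
\end{equation}

\begin{lemma}\label{l:spiral}
Let $x$ be a fixed point of a twisted spiral $X$, and let $\mu=\mu(x)$. Then $U_x(X)\cong\A^{\binom m2}\times Z_\mu$ and $c_x(X)=k!/(\mu_1!\cdots\mu_m!)$.
\end{lemma}

\begin{proof}
The chart of Mitchell's variety consists of the lattices $L$ for which $\{z^ab_i:0\le a<\mu_i\}$ is a basis of $\C[[z]]^m/L$. Each of these is the column span of a unique $M\in Z_\mu$. The chart of $X$ is the product of this one with a big cell of the fiber. In particular $X$ is rationally smooth.

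The coordinate axes of $\cM_\mu$ that belong to off-diagonal entries are $(m-1)k$ stable curves in $Z_\mu$, and by Proposition~\ref{p:CP} there are no others. Since $Z_\mu$ is Cohen--Macaulay, $c_x(X)$ is the length of the subscheme of diagonal matrices. This subscheme is the fiber over $z^k$ of the map which multiplies monic polynomials of degrees $\mu_1,\dots,\mu_m$. That map is finite and flat, and its degree is the multinomial coefficient.
\end{proof}

\section{Patterns at a Fixed Point}\label{s:patterns}

In this section we restrict a Schubert variety to root subsystems, in the manner of \cite{BBr,BP}. The main result is Lemma~\ref{l:edge}, which describes how $c_x(X)$ changes along an edge. Throughout the section, $X=X_w$ is rationally smooth at $x$, and hence at every $y\in[x,w]$.

Let $\Theta\subset R$ be a root subsystem, and let $W_\Theta$ be generated by the reflections with direction in $\Theta$. The orbit of $x$ under the loop group of type $\Theta$ is an embedded copy $\Fl_\Theta$ of the affine flag variety of that type, with fixed points $W_\Theta x$. A fixed point $u$ corresponds to the alcove of the $\Theta$-arrangement that contains $u\alc$. Cells and opposite cells of $\Fl_\Theta$ lie in cells and opposite cells of $\Fl$, and edges keep their orientation. The intersection $X\cap\Fl_\Theta$ is a union of Schubert varieties of $\Fl_\Theta$.

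A \emph{plane} is a two-dimensional space $P$ spanned by real affine roots. If $\delta\in P$, the real roots in $P$ are all those with one direction. Otherwise they form a finite root system of type $A_1\times A_1$ or $A_2$. Consider the subtorus of $T$ annihilated by $P$. The connected component of its fixed locus in $\Fl$ that contains $x$ is a flag variety of type $\wt A_1$, $A_1\times A_1$ or $A_2$, accordingly. It meets $X$ in a union of Schubert varieties. By Proposition~\ref{p:brion}, only one irreducible component $X^P_x$ of this intersection contains $x$.

Thus $X^P_x$ contains every edge of $X$ at $x$ whose root is in $P$, and $X^P_y=X^P_x$ if $x\to y$ is such an edge. As the Weyl group of $X^P_x$ is dihedral, each of its fixed points lies on $\dim X^P_x$ of its edges. If $\delta\notin P$, then $X^P_x$ is smooth.

\begin{lemma}\label{l:pattern}
Only one irreducible component $X^\Theta_x$ of $X\cap\Fl_\Theta$ contains $x$. It is rationally smooth at $x$, and it contains every edge of $X$ at $x$ with direction in $\Theta$.
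\end{lemma}

\begin{proof}
Call an edge of $X$ with direction in $\Theta$ a $\Theta$-edge. Because $R$ is simply laced, all real roots in a plane spanned by the roots of two $\Theta$-edges have direction in $\Theta$. Let $K$ be the set of elements that can be reached from $x$ by upward $\Theta$-edges. If $u\to u_1$ and $u\to u_2$ are distinct $\Theta$-edges in $K$, spanning $P$, then the top element of $X^P_u$ can be reached from both $u_1$ and $u_2$. By the diamond lemma, $K$ has a unique element from which no $\Theta$-edge points upward. This proves the first claim, and all $\Theta$-edges at elements of $K$ lie in $X^\Theta_x$.

Let $u\to u'$ be a $\Theta$-edge in $K$, with root $\beta$. Sorting the other $\Theta$-edges at $u$ and $u'$ by the planes containing $\beta$, we see that $u$ and $u'$ lie on equally many. At the top of $K$ this number is $\dim X^\Theta_x$. Now apply Proposition~\ref{p:CP}.
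\end{proof}

We call $X^\Theta_x$ the \emph{$\Theta$-pattern} of $X$ at $x$, and we write $X^\alpha_x$ when $\Theta=\{\pm\alpha\}$. The following properties come from uniqueness and will be used freely.
\begin{enumerate}[(P1)]
\item If $\Theta'\subset\Theta$, then $X^{\Theta'}_x$ is the $\Theta'$-pattern of $X^\Theta_x$ at $x$.
\item If $y\ge x$ is a fixed point of $X^\Theta_x$, then $X^\Theta_y=X^\Theta_x$.
\item The pattern of a reducible $\Theta$ is the product of the patterns of its components.
\end{enumerate}
Suppose that $X$ is a twisted spiral and that $\Theta=\{\eps_i-\eps_j:i\ne j\in J\}$. By \eqref{e:mu}, $X^\Theta_x$ is again a twisted spiral. Its frame and its points $o$ and $x(v)$ are the projections of those of $X$ to the span of $\Theta$, and its sequence at $x$ is $(\mu_j(x))_{j\in J}$.

\begin{lemma}\label{l:rankone}
A root $\alpha$ is singular at $x$ if and only if $X^\alpha_x$ is singular at $x$. In that case $\nu(\alpha)$ can be computed in $X^\alpha_x$. Hence the singular roots of $X^\Theta_x$ at $x$ are $\Psi(x)\cap\Theta$.
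\end{lemma}

\begin{proof}
The elements of $W_{\{\pm\alpha\}}x$ below $w$ form a finite order ideal in an infinite dihedral group. If $\alpha$ is singular, one of $\tau_{\pm\alpha}x$ is above $x$ in this ideal. Then $x$ is below every maximal element, so the whole ideal lies in $X^\alpha_x$. We may therefore assume $X=X^\alpha_x$. This is a point or a twisted spiral. In the latter case both conditions say that $\mu_1(x)$ and $\mu_2(x)$ are positive, by \eqref{e:nu} and Lemma~\ref{l:Z}(b).
\end{proof}

The next lemma is a case of Dyer's rank two method \cite{DyerRank2}. The residue identity in its proof also appears in \cite[Proposition 3.1]{GG}.

\begin{lemma}\label{l:edge}
If $x\to y$ is an edge of $X$ with direction $\pm\alpha$, then
\[
\frac{c_x(X)}{c_y(X)}=\frac{c_x(X^\alpha_x)}{c_y(X^\alpha_x)}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the weight of the edge at $x$, and let $h$ be a general point of $\ker\beta\subset\mathrm{Lie}\,T$. For $u\le w$ we have $u^{-1}h=x^{-1}h$ exactly when $u\in\{x,y\}$. Choose a polynomial $f$ which equals $1$ at $x^{-1}h$ and vanishes to high order at the other points $u^{-1}h$.

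Let $X'$ be $X$, or $X^P_x$ for a plane $P$ containing $\beta$. Restrict the sum \eqref{e:loc} for $X'$ to a general line through $h$. Only the terms of $x$ and $y$ have poles at $h$, so their residues cancel. By \eqref{e:eqmult} this says
\[
c_x(X')/c_y(X')=\pi_x(X')/\pi_y(X'),
\]
where $\pi_u(X')$ is the product of the values at $h$ of the weights of the other edges of $X'$ at $u$. Since $\pi_u(X)=\prod_P\pi_u(X^P_x)$ for $u=x,y$, we get
\[
c_x(X)/c_y(X)=\prod_Pc_x(X^P_x)/c_y(X^P_x).
\]
The factors with $\delta\notin P$ equal $1$, because those varieties are smooth. The remaining variety is $X^\alpha_x$.
\end{proof}

\section{When $R$ Has Type $A_2$}\label{s:A2}

Two nonorthogonal singular roots interact inside a pattern of type $A_2$. This section proves the two facts we need about that case.

\begin{thm}\label{thm:A2}
Let $R$ have type $A_2$, and let $X_w$ be rationally smooth at $x$.
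\begin{enumerate}[(a)]
\item If two nonproportional roots are singular at $x$, then all roots are singular at $x$ and $X_w$ is a twisted spiral.
\item Let $x\to y$ be an edge of $X_w$ with direction $\pm\gamma$. If some root other than $\pm\gamma$ is singular at $y$, then some root other than $\pm\gamma$ is singular at $x$.
\end{enumerate}
\end{thm}

Recall that $\wt S_n$ consists of the bijections $u:\Z\to\Z$ with $u(i+n)=u(i)+n$ and $\sum_{i=1}^n(u(i)-i)=0$. The reflection $t_{ij}$ exchanges $i$ and $j$ periodically, and $s_i=t_{i,i+1}$. Put $r_u(p,q)=\#\{i\le p:u(i)>q\}$. Then
\begin{equation}\label{e:rank}
x\le u\iff r_x(p,q)\le r_u(p,q)\text{ for all }p,q\in\Z
\end{equation}
by \cite[Theorem 8.3.7]{BB}. In this section $n=3$. Put
\[
\ol u(p)=\max_{i\le p}u(i),\qquad\ul u(p)=\min_{i\ge p}u(i).
\]
The \emph{flip}, which sends $u$ to $i\mapsto-u(-i)$, is an automorphism of the Coxeter system exchanging the roles of these two functions. The next two lemmas are known in the language of alcoves \cite{GL,BG}. We include short proofs.

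\begin{lemma}\label{l:hull}
In $\wt S_3$ we have $x\le u$ if and only if $\ul u(i)\le x(i)\le\ol u(i)$ for all $i$.
\end{lemma}

\begin{proof}
Fix $p$ and $q$. For each residue $i$ modulo $3$ let
\[
f_i(u)=\#\{j\equiv i:j\le p,\ u(j)>q\}-\#\{j\equiv i:j>p,\ u(j)\le q\}.
\]
At most one of the two sets is nonempty, and $\sum_if_i(u)=p-q$. Replacing $q$ by $q+3a$ lowers each $f_i$ by $a$, so $r_u(p,q+3a)=\sum_i\max(f_i(u)-a,0)$. Thus \eqref{e:rank} says that the triple $f(u)$ majorizes $f(x)$ for all $p,q$. For triples with equal sums this means $\max f(x)\le\max f(u)$ and $\min f(x)\ge\min f(u)$.

Now $\max f(u)\le a$ if and only if $\ol u(p)\le q+3a$, and $\min f(u)\ge a$ if and only if $\ul u(p+1)>q+3a$. So $x\le u$ if and only if $\ol x\le\ol u$ and $\ul x\ge\ul u$. This is the stated condition, because $\ol u$ and $\ul u$ are weakly increasing.
\end{proof}

For $a,l\in\Z$, let $\sigma(a,l)$ be the unique element of $\wt S_3$ that sends $a$ to $a+l$ and is increasing on $B=\{b\in\Z:b\not\equiv a\}$. The flip changes the sign of $l$. For $l\ge0$ this element has the unique reduced word $s_{a+l-1}\cdots s_{a+1}s_a$. Let $b^+$ denote the successor of $b$ in $B$.

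\begin{lemma}\label{l:strip}
Let $w=\sigma(a,l)$ with $l\ge4$, and let $w'=\sigma(a,l-3)$. Then $w'(a)=w(a)-3$ and $w'(b)=w(b^+)$ for $b\in B$. In particular $|w'(i)-w(i)|\le3$ for all $i$. The variety $X_w$ is not rationally smooth at $w'$.
\end{lemma}

\begin{proof}
The formulas define an element of $\wt S_3$ with the properties that characterize $w'$. Both the first and the last $l-3$ letters of the word for $w$ spell $w'$. Deleting letter number $1$, $2$, $l-1$ or $l$ leaves a reduced word. For instance, deleting the second letter leaves the longest element of a rank two parabolic subgroup followed by a minimal coset representative.

Thus the interval $[w',w]$, which has length three, has at least four coatoms. It is Eulerian, so it has equally many atoms. Hence $\deg_w(w')\ge\ell(w')+4>\ell(w)$.
\end{proof}

Call a position $i$ \emph{free} for $x\le w$ if
\[
\ul w(i)+3\le x(i)\le\ol w(i)-3.
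\]
The elements $\tau_\alpha x$ are obtained from $x$ by adding $3$ to the entries in one residue class of positions and subtracting $3$ in another. By Lemma~\ref{l:hull}, $\alpha$ is singular at $x$ exactly when both of these classes are free.

Note also that if $\alpha$ is singular at any $u\le w$, then $\ell(w)\ge4$. Indeed, $(\tau_\alpha u)(\tau_{-\alpha}u)^{-1}=\tau_{2\alpha}$ has length $8$.

\begin{proof}[Proof of Theorem~\ref{thm:A2}(a)]
All three classes are free, so all roots are singular. We first show that $w$ has two right descents. If not, we may shift the indices so that $w(1)<w(2)<w(3)$ and the only descent is $s=s_0$.

\emph{Case 1: $w(2)-w(1)<3$ or $w(3)-w(2)<3$.} Then $w$ is increasing on the union of two classes. After a flip if necessary, $w=\sigma(a,l)$ with $l\ge4$. The element $w'$ of Lemma~\ref{l:strip} satisfies $\ol{w'}\ge\ol w-3$ and $\ul{w'}\le\ul w+3$. Since all positions are free, $x\le w'$. This contradicts rational smoothness at $x$.

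\emph{Case 2: both differences exceed $3$.} Then $u=ws$ has the decreasing window $[w(3)-3,\,w(2),\,w(1)+3]$. Let $x'$ be the larger of $x$ and $xs$. For all $p$,
\[
x'(p)\le\ol x(p+1)\le\ol w(p+1)-3=\ol w(p-2)\le\ol u(p),
\]
and similarly $x'(p)\ge\ul u(p)$. So $x'\le u$. The Kazhdan--Lusztig recursion \cite{KL79} reads
\[
1=P_{x',w}=P_{x's,u}+qP_{x',u}-\sum_{g<u,\ gs<g}\mu_{\mathrm{KL}}(g,u)\,q^{(\ell(w)-\ell(g))/2}P_{x',g}.
\]
Comparing coefficients of $q$, we find an element $g$ covered by $u$ with $gs<g$. If $g$ is $us_1$ or $us_2$, then $g(0)<g(3)<g(1)$, which contradicts $gs<g$. Otherwise $g$ inherits the descents $s_1$ and $s_2$ from $u$, by the lifting property. Then all three generators are descents of $g$, which is impossible in an infinite Coxeter group.

So $w$ has two right descents. Rational smoothness, and the condition that all roots are singular, are preserved when $(x,w)$ is replaced by $(x^{-1},w^{-1})$. Hence $w$ also has two left descents. Let $o$ and $v$ be the vertices of $\alc$ fixed by the left and the right descents. Choose a frame and a suitable $k$, and define $\mu$ by \eqref{e:mu}. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the entries of $\mu(w)$. Then $X_w$ is the preimage of a spherical Schubert variety in an affine Grassmannian, so
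\[
\ell(w)=2(\lambda_1-\lambda_3)+3,\qquad g\le w\iff\lambda_3\le\mu_h(g)\le\lambda_1\text{ for }h=1,2,3.
\]

Write $\mu=\mu(x)$ and $\{i,j,h\}=\{1,2,3\}$. The reflections with direction $\pm(\eps_i-\eps_j)$ replace $(\mu_i,\mu_j)$ by each pair of integers with the same sum, once each. Hence $\lambda_1-\lambda_3+1-|\mu_h-\lambda_2|$ of them give edges at $x$. The equation $\deg_w(x)=\ell(w)$ becomes $\sum_h|\mu_h-\lambda_2|=\lambda_1-\lambda_3$. Since $\sum\mu_h=\sum\lambda_h$, the positive numbers among the $\mu_h-\lambda_2$ add up to $\lambda_1-\lambda_2$, and the negative ones add up to $\lambda_3-\lambda_2$.

If both sums were nonzero, one of them would have a single term, and some $\mu_h$ would equal $\lambda_1$ or $\lambda_3$. This is impossible because all roots are singular. So $\lambda_2=\lambda_3$ or $\lambda_2=\lambda_1$, and $X_w$ is a twisted spiral for one of the two frames.
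\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A2}(b)]
Write $y=xt_{ij}$ with $i<j$ and $x(i)<x(j)$, and let $h$ represent the third class. By hypothesis $h$ is free for $y$, hence for $x$, and one of $i,j$ is free for $y$. After a flip we may assume that $i$ is. Together with $y\le w$ this gives
\[
\ul w(i)+3\le x(j)\le\ol w(i)-3,\qquad\ul w(j)\le x(i).
\]
In particular $x(p)\le\ol w(p)-3$ for all $p$. Suppose that neither $i$ nor $j$ is free for $x$. Then
\begin{equation}\label{e:chain}
\ul w(j)\le x(i)<\ul w(i)+3\le x(j)<\ul w(j)+3.
\end{equation}
So $\ul w(i)<\ul w(j)<\ul w(i+3)$, and two classes of positions consist of right to left minima of $w$. It follows that $w=\sigma(a,l)$ with $l\ge0$, and $l=\ell(w)\ge4$.

Let $w'$ be as in Lemma~\ref{l:strip}. If $b$ is the first element of $B$ with $b\ge p$, then $\ul w(p)=w(b)$ and $\ul{w'}(p)\le w(b^+)$. Thus $\ul{w'}(p)$ is at most the next value that $\ul w$ takes after $\ul w(p)$. Using \eqref{e:chain}, we get
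\[
\ul{w'}(i)\le\ul w(j)\le x(i),\quad\ul{w'}(j)\le\ul w(i+3)\le x(j),\quad\ul{w'}(h)\le\ul w(h)+3\le x(h).
\]
Also $x(p)\le\ol w(p)-3\le\ol{w'}(p)$ for all $p$. Hence $x\le w'$, which contradicts rational smoothness at $x$.
\end{proof}

Applying part (a) to all patterns of type $A_2$ gives the following, for arbitrary simply laced $R$.

\begin{cor}\label{cor:subsystem}
If $X_w$ is rationally smooth at $x$, then $\Psi(x)$ is a root subsystem of $R$.
\end{cor}

\section{When Every Root Is Singular}\label{s:all}

We now extend Theorem~\ref{thm:A2}(a) to any rank. Note that the hypothesis concerns a single point, while the conclusion identifies the whole variety.

\begin{thm}\label{thm:all}
Let $R$ be irreducible and simply laced. Suppose that $X=X_w$ is rationally smooth at $x$ and that $\Psi(x)=R$. Then $R$ has type $A$ and $X$ is a twisted spiral.
\end{thm}

In rank at most two this has been shown. In the two lemmas below we keep the hypotheses of the theorem and assume that the rank is at least three. Every pattern of type $A_2$ at $x$ is then a twisted spiral with $k\ge3$, so it has a well defined frame.

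\begin{lemma}\label{l:frame}
The root system $R$ has type $A$. It has a frame whose projections are the frames of all the patterns of type $A_2$ at $x$.
\end{lemma}

\begin{proof}
Fix a root $\alpha$ and let $y$ be the top element of $X^\alpha_x$. By (P3), the root subsystem $\Psi(y)$ contains every root orthogonal to $\alpha$. Choose the sign of $\alpha$ so that it takes larger values on $y\alc$ than on $\alc$. Let $\Theta\ni\alpha$ have type $A_2$, and number the frame of $X^\Theta_x$ so that $\alpha=\eps_1-\eps_2$. If $\mu(x)=(\mu_1,\mu_2,\mu_3)$ in this twisted spiral, then $\mu(y)=(\mu_1+\mu_2,0,\mu_3)$. So
\begin{equation}\label{e:half}
\Psi(y)\cap\Theta=\{\pm(\eps_1-\eps_3)\}.
\end{equation}
In particular, if $(\gamma,\alpha)=1$ then exactly one of $\gamma$ and $\alpha-\gamma$ lies in $\Psi(y)$.

If $R$ has type $D$ or $E$, we can take $\alpha$ in a subsystem $\{\pm e_i\pm e_j\}$ of type $D_4$, with $\alpha=e_1+e_2$. Let $\gamma=e_1+e_3$. The roots $e_1-e_2$, $e_3-e_4$ and $e_3+e_4$ lie in $\Psi(y)$, and the product of their reflections exchanges $\gamma$ and $\alpha-\gamma$. This is a contradiction. So $R$ has type $A$.

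Let $\{e_i\}$ be a frame of $R$. Subsystems of type $A_2$ correspond to triples of indices. Call a triple positive if the frame of its pattern is the projection of the corresponding $e_i$, and negative otherwise. Take any pair of indices, and name them $1,2$ so that $\alpha=e_1-e_2$ has the sign chosen above. By \eqref{e:half}, the triple $\{1,2,j\}$ is positive if and only if $e_1-e_j\in\Psi(y)$. This condition does not depend on $j$, because $e_j-e_{j'}\in\Psi(y)$ for distinct $j,j'\ge3$. Thus triples that share two indices have the same sign, and so all triples do.
\end{proof}

Let $\eps_1,\dots,\eps_m$ be the frame given by Lemma~\ref{l:frame}.

\begin{lemma}\label{l:model}
There is a twisted spiral $X'$ containing $x$, with frame $\{\eps_i\}$, such that $X$ and $X'$ have the same patterns of rank at most two at $x$.
\end{lemma}

\begin{proof}
Each $X^\alpha_x$ is a twisted spiral of rank one. Its points $o$ and $x(v)$ correspond to walls $H_{\alpha,a(\alpha)}$ and $H_{\alpha,b(\alpha)}$, which bound the $\alpha$-strips containing $\alc$ and $x\alc$ respectively. On each subsystem of type $A_2$ the functions $a$ and $b$ are linear, since the pattern is a twisted spiral. Hence they are linear on $R$, say $a(\alpha)=(\alpha,o)$ and $b(\alpha)=(\alpha,x(v))$. The points $o$ and $v$ defined in this way are weights in the closure of $\alc$, so they are vertices of $\alc$.

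Apply \eqref{e:mu} and \eqref{e:nu} to the patterns of type $A_2$. We find that $\mu_j=\nu(\eps_i-\eps_j)$ does not depend on $i$, and that $(\eps_i-\eps_j,x(v)-o)=\mu_i-\mu_j$. Thus $x(v)-o=\sum\mu_j\eps_j$. Let $X'$ be the twisted spiral given by $o$, $v$ and $k=\sum\mu_j$. Its patterns of types $A_1$ and $A_2$ at $x$ have the same defining data as those of $X$. Type $A_1\times A_1$ follows by (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use induction on the rank $m-1\ge3$. The conclusion does not involve $x$, so we may take $x$ maximal among the points that satisfy the hypotheses. Let $X'$ be as in Lemma~\ref{l:model}, and let $\mu$ refer to $X'$. The varieties $X$ and $X'$ have the same edges at $x$, so they have the same dimension. It suffices to show that $X$ contains the top element $w'$ of $X'$.

Any two roots lie in a subsystem of rank at most two. So (P1) and (P2) give the following.
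\begin{itemize}
\item[($*$)] If $y\ge x$ is a fixed point of some $X^\alpha_x$, then $X$ and $X'$ have the same patterns of rank one at $y$.
\end{itemize}

Let $t$ be a reflection whose wall contains $o$ or $x(v)$. Then $\mu(tx)$ is a permutation of $\mu(x)$, so all its entries are positive. By ($*$) and the maximality of $x$, we have $tx<x$. Thus every wall through $o$ or $x(v)$ separates $x\alc$ from $\alc$. Number the frame so that $\alc$ lies in the antidominant cone with apex $o$. Then $\mu(x)=(\mu_1,\dots,\mu_m)$ is weakly decreasing, and $x\alc$ lies in the dominant cone with apex $x(v)$.

Likewise $w'\alc$ is the alcove at the apex of the dominant cone based at $w'(v)=o+k\eps_1$. Therefore $w'=\tau_\lambda x$, where
\[
\lambda=\sum_{j=2}^m\mu_j(\eps_1-\eps_j).
\]

Let $\alpha=\eps_1-\eps_m$ and $y=\tau_{\mu_m\alpha}x$. Then $y>x$, $y\in X^\alpha_x$, and
\[
\mu(y)=(\mu_1+\mu_m,\mu_2,\dots,\mu_{m-1},0).
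\]
Let $\Theta$ be the subsystem on the indices $1,\dots,m-1$. By ($*$), all roots of $\Theta$ are singular for $X$ at $y$. By induction, $X^\Theta_y$ is a twisted spiral. It has the same patterns of rank one at $y$ as the twisted spiral $X'^{\,\Theta}_y$, and hence the same two vertices and the same function $\nu$.

If the frames were opposite, \eqref{e:nu} would give $\nu(\eps_3-\eps_1)=\nu(\eps_3-\eps_2)$ at $y$. This says $\mu_1+\mu_m=\mu_2$, which is false. So the frames agree, and $X^\Theta_y=X'^{\,\Theta}_y$. The latter variety contains $w'$, since $\lambda-\mu_m\alpha\in\Z\Theta$.
\end{proof}

\section{Rigidity of Nilpotent Cones}\label{s:rigid}

This section makes no use of Schubert varieties. Let $Z=\A^e\times Z_{\mu^1}\times\dots\times Z_{\mu^r}$ and $k_i=|\mu^i|$. Call a point of $Z$ \emph{subregular} if its Jordan type is $(k_i-1,1)$ in one factor $Z_{\mu^i}$, and $(k_j)$ in every other factor $Z_{\mu^j}$. We show that triviality of a graded deformation of $Z$ can be tested at these points.

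\begin{thm}\label{thm:rigid}
Let $U$ be an affine variety whose coordinate ring is positively graded. Let $g_1,\dots,g_d\in\cO(U)$ be a regular sequence of homogeneous elements of positive degree whose zero scheme is isomorphic to $Z$. Suppose that $g:U\to\A^d$ is an analytically trivial family near each subregular point of $Z$. Then the identity map of $Z$ extends to an isomorphism $U\cong\A^d\times Z$.
\end{thm}

If a variety $V$ is cut out in $\A^N$ by a regular sequence $f_1,\dots,f_h$, let $T^1_V$ be the cokernel of the Jacobian matrix $\cO(V)^N\to\cO(V)^h$. This is the module $\mathrm{Ext}^1(\Omega_V,\cO_V)$ of first order deformations, so it does not depend on the presentation. For a product it is the direct sum of the pullbacks of the modules of the factors.

\begin{lemma}\label{l:T1}
For $k\ge2$, the only associated prime of $T^1_{\cN_k}$ is the ideal of the singular locus of $\cN_k$.
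\end{lemma}

\begin{proof}
The equations of $\cN_k$ are the $k$ lower coefficients of $\det(t-E)$. So we identify the target of the Jacobian matrix with $\cO(\cN_k)[t]/(t^k)$. The image is spanned over $\cO(\cN_k)$ by the entries of the adjugate matrix $\mathrm{adj}(t-E)$. This span is an ideal, because
\[
t\cdot\mathrm{adj}(t-E)=E\cdot\mathrm{adj}(t-E)+t^k\cdot\mathrm{Id}.
\]
Let $D\subset\gl_k\times\A^1$ be defined by the minors of size $k-1$ of $t-E$. We have shown that $T^1_{\cN_k}$ is the quotient of $\cO(D)$ by the equations of $\cN_k$.

The scheme $D$ is the product of a line and a generic determinantal variety. By \cite{HE} it is reduced and Cohen--Macaulay of dimension $k^2-3$. On $D$ we can write
\[
\det(\zeta-E)=(\zeta-t)^2\,q(\zeta),\qquad q(\zeta)=\zeta^{k-2}+q_1\zeta^{k-3}+\dots+q_{k-2}.
\]
The $k-1$ homogeneous functions $t,q_1,\dots,q_{k-2}$ vanish together exactly on the nonregular nilpotent matrices. This set is irreducible of dimension $k^2-k-2=\dim D-(k-1)$. So these functions form a regular sequence, and $\cO(D)$ is free over the polynomial ring they generate. The quotient $\cO(D)/(t,q_1,\dots,q_{k-2})$ is Cohen--Macaulay with irreducible support, so it has only one associated prime.

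The equations of $\cN_k$ say that $(\zeta-t)^2q(\zeta)=\zeta^k$. In $\C[t,q_1,\dots,q_{k-2}]$ they define a finite scheme supported at the origin. By freeness, $T^1_{\cN_k}$ has a finite filtration whose quotients are copies of $\cO(D)/(t,q_1,\dots,q_{k-2})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemmas~\ref{l:T1} and~\ref{l:Z}(a), the variety of each associated prime of $T^1_Z$ contains a subregular point. Hence an element of $T^1_Z$ is zero if it vanishes in the localization at every subregular point.

Since $Z$ is a graded local complete intersection, we can write $\cO(Z)=\C[y]/(f_1,\dots,f_h)$, with homogeneous generators $y=(y_1,\dots,y_N)$ and a homogeneous regular sequence $f$. The map $g$ is flat, so $\cO(U)=\C[y,g]/(F_1,\dots,F_h)$ for homogeneous lifts $F_j$ of the $f_j$. Let $\cT$ be the cokernel of $\partial F/\partial y:\cO(U)^N\to\cO(U)^h$. This is the relative $T^1$ of the family. It is a finitely generated graded module, and $\cT/\mm\cT=T^1_Z$, where $\mm=(g_1,\dots,g_d)\subset\C[g]$.

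Let $\kappa_i\in\cT$ be the class of $\partial F/\partial g_i$. It vanishes exactly when $\partial/\partial g_i$ lifts to a vector field, and this holds both on $U$ and on its analytic germs. At a subregular point $p$ the family is trivial. So $\kappa_i$ vanishes in $\cT_p$, and the surjections
\[
T^1_Z\otimes_\C\mm^j/\mm^{j+1}\longrightarrow\mm^j\cT/\mm^{j+1}\cT
\]
become isomorphisms at $p$. Suppose that $\kappa_i\in\mm^j\cT$. A preimage of its class on the left vanishes at every subregular point, so it is zero. Hence $\kappa_i\in\mm^{j+1}\cT$. By induction $\kappa_i\in\bigcap_j\mm^j\cT=0$.

We obtain derivations $\partial_i$ of $\cO(U)$ with $\partial_i(g_j)=\delta_{ij}$. Passing to homogeneous components, we may assume that $\partial_i$ has degree $-\deg g_i<0$, so that it is locally nilpotent. By Taylor's formula, $\cO(U)$ is the polynomial ring in $g_1$ over $\ker\partial_1\cong\cO(U)/(g_1)$. The other derivations descend to this quotient, and we finish by induction on $d$.
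\end{proof}

\section{Factoring the Chart}\label{s:factor}

Let $X=X_w$ be rationally smooth at $x$, and put
\[
\Psi=\Psi(x),\qquad Y=X^\Psi_x.
\]
By Corollary~\ref{cor:subsystem}, (P3) and Theorem~\ref{thm:all}, $Y$ is a product of twisted spirals, one for each component of $\Psi$. It is a point if $\Psi$ is empty. The results of the introduction will follow from the next theorem.

\begin{thm}\label{thm:factor}
There is an isomorphism $U_x(X)\cong\A^d\times U_x(Y)$ taking $x$ to $(0,x)$, where $d=\dim X-\dim Y$.
\end{thm}

\begin{lemma}\label{l:degree}
We have $c_x(X)=c_x(Y)$. More generally, $c_y(X)=c_y(Y)$ for every $y$ that is above $x$ in the Bruhat order of $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:edge}, the ratio $c_y(X)/c_y(Y)$ does not change along upward paths in $Y$ that start at $x$. So the second claim follows from the first, which we prove by descending induction on $x$. It is clear for $x=w$. Otherwise choose an edge $x\to y$ of $X$, with direction $\pm\gamma$. If $\Psi\ne\emptyset$ we can and do take $\gamma\in\Psi$, since $x$ is not the top of $X^\gamma_x$ for such $\gamma$.

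We claim that $\Psi(y)\subset\Psi$. Let $\alpha\in\Psi(y)$. If $\alpha=\pm\gamma$, then $X^\gamma_x$ is singular at $y$, and hence at $x$. If $\alpha$ is orthogonal to $\gamma$, then $\alpha\in\Psi$ by (P3). Otherwise $\alpha$ and $\gamma$ span a subsystem $\Theta$ of type $A_2$. By Theorem~\ref{thm:A2}(b), $\Psi$ contains a root of $\Theta$ other than $\pm\gamma$. Then $\Psi$ is nonempty, so it also contains $\gamma$, and therefore $\Theta\subset\Psi$. This proves the claim.

If $\Psi=\emptyset$, then $c_y(X)=1$ by induction. Also $X^\gamma_x$ is smooth at $x$ and $y$, so $c_x(X)=1$ by Lemma~\ref{l:edge}.

If $\Psi\ne\emptyset$, then $y\in Y$, and by the claim $X^{\Psi(y)}_y$ is a pattern of $Y$. By \eqref{e:nu} it is obtained by discarding the zero entries of $\mu(y)$ in each factor, and discarding the factors in which only one entry remains. This does not change the multinomial coefficients of Lemma~\ref{l:spiral}. So induction gives $c_y(X)=c_y(Y)$, and hence $c_x(X)=c_x(Y)$.
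\end{proof}

Let $g_1,\dots,g_d$ be curve coordinates on $U_x(X)$ for the edges at $x$ whose direction is not in $\Psi$.

\begin{lemma}\label{l:fiber}
The functions $g_1,\dots,g_d$ form a regular sequence, and their zero scheme is $U_x(Y)$.
\end{lemma}

\begin{proof}
The weights of $T$ on $\cO(U_x(Y))$ lie in $\Z\Psi+\Z\delta$. The only vectors of squared length $2$ in $\Z\Psi$ are the roots in $\Psi$, so the weight of $g_i$ does not occur. Thus each $g_i$ vanishes on $U_x(Y)$.

Since $X$ is Cohen--Macaulay, $\cO(U_x(X))$ is free of rank $c_x(X)$ over the polynomial ring in all the curve coordinates. So the $g_i$ form a regular sequence, and $\cO(U_x(X))/(g)$ is free of rank $c_x(X)$ over the polynomial ring in the remaining coordinates. These restrict to curve coordinates for $Y$. Hence the quotient $\cO(U_x(Y))$ of this free module has rank $c_x(Y)$. The ranks agree by Lemma~\ref{l:degree}, so the kernel is a torsion submodule of a free module, and it is zero.
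\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We use descending induction on $x$, and distinguish two cases.

\emph{Case 1: every upward edge of $X$ at $x$ has direction in $\Psi$.} This includes $x=w$. The irreducible varieties $N_x(Y)\subset N_x(X)$ have the same dimension, namely the number of upward edges. So they are equal, and the theorem follows from \eqref{e:slice}.

\emph{Case 2: some upward edge at $x$ has direction outside $\Psi$.} We apply Theorem~\ref{thm:rigid} to $U=U_x(X)$ and $Z=U_x(Y)$. By Lemmas~\ref{l:spiral} and~\ref{l:fiber}, it remains to show that $g$ is a trivial family near each subregular point $p\in Z$.

Let $(k-1,1)$ be the nonregular Jordan type occurring at $p$. The point $p$ lies in the cell of some fixed point $y$ of $Y$, and $y$ is above $x$ in $Y$ because $x\in\ol{Tp}$. Jordan types are constant on cells. So Lemmas~\ref{l:spiral} and~\ref{l:Z}(c) show that $p$ is an $A_{k-1}$ point of $Y$ and that $c_y(Y)=k$. By Lemma~\ref{l:degree}, $c_y(X)=k$.

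Lift coordinates $\rho$ on the smooth factor of the germ $(Y,p)$ to $(X,p)$. The map $(\rho,g)$ is then a flat deformation of the surface singularity $\xi\eta=t^k$, so it is induced from the versal one. Thus the germ $(X,p)$ is the hypersurface
\begin{equation}\label{e:versal}
\xi\eta=F(t,\rho,g),\qquad F=t^k+a_2t^{k-2}+\dots+a_k,
\end{equation}
where the $a_j$ are holomorphic functions of $(\rho,g)$. We must show that they are zero.

We claim that there is $y'\in(x,w]$ with $p\in X_{y'}$ and $c_{y'}(X)=k$. If $y>x$, take $y'=y$. If $y=x$, take an edge $x\to y'$ with direction $\pm\gamma$ outside $\Psi$. Then $X^\gamma_x$ is smooth at $x$ and $y'$, so $c_{y'}(X)=c_x(X)=k$ by Lemma~\ref{l:edge}.

By induction, $U_{y'}(X)$ is the product of an affine space and varieties $Z_\lambda$, where each $\lambda$ has at least two entries, all positive. Points of $C_{y'}$ come arbitrarily close to $p$. So by \eqref{e:versal}, the tangent space of $X$ at $y'$ has dimension at most $\dim X+1$. By Lemma~\ref{l:Z}(b) there is at most one factor $Z_\lambda$, and $\lambda=(k'-1,1)$ up to order. Since $c_{y'}(X)=k\ge2$, Lemmas~\ref{l:degree} and~\ref{l:spiral} show that this factor is present and that $k'=k$. Hence $X$ has $A_{k-1}$ points arbitrarily close to $p$.

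Near such a point the singular locus of $X$ has codimension two. It is contained in $\{\xi=\eta=F=0\}$, so it is locally a component of this set. At a general point of a component along which $F$ vanishes to order $j$, the hypersurface \eqref{e:versal} has an $A_{j-1}$ point. So $F$ vanishes to order $k$ along a hypersurface. Thus, for all $(\rho,g)$ in a nonempty open set, $F$ has a root of multiplicity $k$ as a polynomial in $t$. It has no term $t^{k-1}$, so $F=t^k$ on that open set. The $a_j$ therefore vanish identically.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:recipe}]
Theorem~\ref{thm:factor}, Lemma~\ref{l:spiral}, Lemma~\ref{l:rankone} and \eqref{e:nu} give Theorem~\ref{thm:recipe} and the implication (1)$\Rightarrow$(2). Lemma~\ref{l:Z}(a) gives (2)$\Rightarrow$(3). Finally (3)$\Rightarrow$(1), because nilpotent cones are rationally smooth \cite{BMac}.
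\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The first sentence follows from Lemma~\ref{l:Z}(a) and (b). If $\Psi$ is empty, the chart is an affine space and all four conditions hold.

Suppose $\Psi$ is nonempty. Then the singular locus of the chart is nonempty and has pure codimension two. Each of its components is $T$-stable, so it contains $x$. A general point of a component lies over a subregular point of $U_x(Y)$, which is a translate of a fixed point of $Y$ with the same Jordan types. So by Lemmas~\ref{l:spiral} and~\ref{l:Z}(c), the local ring of $X$ along this component is that of $\A^j\times\{\xi\eta=t^k\}$ along its singular locus, for some $j$ and some $k\ge2$. This ring is not factorial, and it is a localization of the local ring at $x$. Thus all four conditions fail.
\end{proof}

For the last corollary we need the theorem of Gaetz and Gao.

\begin{prop}[{\cite[Corollary 1.4]{GG}}]\label{p:lookup}
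Let $x\le w$ in $\wt S_n$. If $\deg_w(x)=\ell(w)$, and $\deg_w(y)=\ell(w)$ for every edge $x\to y$ of $X_w$, then $X_w$ is rationally smooth at $x$.
\end{prop}

\begin{proof}[Proof of Corollary~\ref{cor:typeA}]
The conditions are necessary by Proposition~\ref{p:CP} and Corollary~\ref{cor:smooth}. Conversely, assume that they hold, and let $x\to y$ be an edge of $X_w$. By Propositions~\ref{p:CP} and~\ref{p:lookup} and Corollary~\ref{cor:smooth}, it suffices to prove $\deg_w(y)\le\deg_w(x)$. We check this inequality separately in each plane $P$ that contains the root of the edge.

Let $W_P$ be the dihedral group of $P$, and let $K$ be the order ideal of elements of $W_Px$ below $w$. Lengths will be measured in this coset. If $K$ is principal, $x$ and $y$ lie on equally many edges of $K$. Otherwise $K$ has two maximal elements, of some length $l$. If $x$ has length $l-1$, then $x$ lies on $l+1$ edges of $K$ and $y$ lies on $l$. It remains to exclude the possibility that $x$ has length at most $l-2$.

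If $W_P$ is infinite, with direction $\pm\alpha$, then both $\tau_{\pm\alpha}x$ would lie in $K$, contrary to our assumption. If $W_P$ is finite, it must have type $A_2$, with $l=2$ and $x$ minimal in its coset. Then there are $i<j<h$, distinct modulo $n$, with $x(i)<x(j)<x(h)$, such that the coset consists of the elements $x_\sigma$ obtained by periodically rearranging these three entries in the order $\sigma\in S_3$.

The difference $r_{x_\sigma}(p,q)-r_x(p,q)$ counts the points $(p+an,q+an)$, $a\in\Z$, that lie in a region depending on $\sigma$. For $\sigma=321$ the region is the rectangle $[i,h)\times[x(i),x(h))$. For $231$ it is this rectangle without the corner $[i,j)\times[x(j),x(h))$. For $312$ it is this rectangle without the corner $[j,h)\times[x(i),x(j))$. Both coordinates of the points increase with $a$, so they cannot meet both corners. Hence $r_{x_{321}}=\max(r_{x_{231}},r_{x_{312}})$. By \eqref{e:rank} we get $x_{321}\le w$, contradicting $l=2$.
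\end{proof}

\section{Further Directions}\label{s:further}

Theorem~\ref{thm:main} does not extend as stated to other root systems. For $n\ge3$, the Schubert divisor in the quadric of type $B_n$ is rationally smooth and has an isolated singularity of dimension $2n-2\ge4$. Lemma~\ref{l:edge} then acquires additional factors from the finite planes. It would be interesting to find the complete list of local models in the remaining finite and affine types.

For simply laced Kac--Moody groups of indefinite type, a real root can lie in many planes with infinite dihedral group, and our reduction to type $\wt A_2$ is not available. One part of Corollary~\ref{cor:smooth} still makes sense there. Is a Schubert variety smooth at every rationally smooth point that lies on no codimension two component of its singular locus?

Finally, the proof of Theorem~\ref{thm:rigid} integrates vector fields, so it uses characteristic zero. The varieties $Z_\mu$ are defined over $\Z$, and one can ask whether the isomorphism of Theorem~\ref{thm:factor} is as well.

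\end{document}
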